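# A short uniform proof of Berglund–Hübsch mirror symmetry for curve singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann and Smith proved that the maximally graded matrix factorisations of a two-variable invertible polynomial form a category quasi-equivalent to the Fukaya–Seidel category of the transpose polynomial. We give a short proof that treats the loop, chain and Brieskorn–Pham types at once. We match truncations of free modules with the vanishing cycles of logarithmic spirals. The resulting category is determined by the dimensions of its morphism spaces and the non-vanishing of one kind of product, so no Floer-theoretic signs or gradings need to be computed.

## 1. Introduction

By the classification of Kreuzer and Skarke [KS], an invertible polynomial in two variables and its Berglund–Hübsch transpose can be written as

$$
w=x^py^\alpha+x^\beta y^q,\qquad \check w=u^pv^\beta+u^\alpha v^q,\qquad p,q\ge2,\quad \alpha,\beta\in\{0,1\}.
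$$

The Brieskorn–Pham, chain and loop types have $\alpha+\beta=0,1,2$ respectively. The maximal grading group of $w$ is

$$
L=(\mathbb Z\vec x\oplus\mathbb Z\vec y)\big/\big((p-\beta)\vec x-(q-\alpha)\vec y\big).
$$

It is the character group of the maximal symmetry group $\Gamma_w$, and $w$ has degree $\vec c=p\vec x+\alpha\vec y$. Let $\mathrm{mf}(\mathbb C^2,\Gamma_w,w)$ be the dg category of $L$-graded matrix factorisations of $w$. Let $\mathcal F(\check w)$ be the Fukaya–Seidel category of $\check w$, closed under shifts and cones.

**Theorem** (Habermann–Smith [HS, Theorems 1 and 2]). *For every such $w$ there is a quasi-equivalence of $\mathbb Z$-graded pretriangulated $A_\infty$-categories over $\mathbb C$*

$$
\mathrm{mf}(\mathbb C^2,\Gamma_w,w)\simeq\mathcal F(\check w),
$$

*and these categories have a tilting object.*

### Previous work

Futaki and Ueda proved the Brieskorn–Pham and type $D$ cases [FU1, FU2]. To my knowledge, the complete proofs of the theorem are the original one [HS] and Habermann's extension to non-maximal symmetry groups [H], which follows the same strategy. Polishchuk and Varolgunes [PVar] give a recursive approach to chain polynomials, whose symplectic half is a sketch. The related results of Cho–Choa–Jeong [CCJ] and Gammage [G] concern other symplectic categories.

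On the algebraic side, Buchweitz, Iyama and Yamaura [BIY, Theorem 1.4], building on Orlov [O], constructed tilting objects for one-dimensional $\mathbb Z$-graded Gorenstein rings by truncating free modules.

### What is new

The contribution of this paper is a simpler proof, which rests on two observations.

1. The $L$-graded version of the collection in [BIY] is mirror to the vanishing cycles of logarithmic spirals that turn at most once around the origin. These paths are disjoint from the outset. Both collections are indexed by the same subset of $L$ and the same cosets in $L$, for all three types.
2. One generator receives a morphism from every generator in the main family. Normalising against it fixes the degrees and structure constants (Lemma 1).

The effect on the argument is as follows.

| In [HS] | Here |
|---|---|
| Three types treated in turn, with three quivers | One argument |
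| Morphisms computed pair by pair from explicit factorisations | One Ext computation |
| Cone constructions for each type, a split-generation theorem, and idempotent completeness | One induction proving generation directly |
| Vanishing paths that cross and must be rerouted | Disjoint spirals |
| The parallel transport equation is solved | Only smooth isotopy classes are used |
| A line field is determined and signs are corrected inductively | Associativity |

From [HS] I take the perturbation $\check w-\varepsilon uv$, the description of its vanishing cycles through a real oval and the necks of a nodal fibre, and the use of homology to exclude extra triangles. Section 3 adapts the truncation method of [O, BIY]. No result of [HS] or [BIY] is assumed. The background used is the standard description of singularity categories and of Floer theory on surfaces, stated at the beginning of Sections 3 and 4.

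## 2. A recognition lemma

Define $\deg\colon L\to\mathbb Z$ by $\deg\vec x=q-\alpha$ and $\deg\vec y=p-\beta$. Both values are positive, and the kernel is finite. Put

$$
\omega=\vec c-\vec x-\vec y,\qquad D=\deg\omega=(p-1)(q-1)-(1-\alpha)(1-\beta).
$$

Then $D\ge0$, with equality only for $w=x^2+y^2$.

Write $l\preceq m$ if $m-l\in\mathbb Z_{\ge0}\vec x+\mathbb Z_{\ge0}\vec y$, and $l\prec m$ if also $l\ne m$. Note that $l\prec m$ implies $\deg l<\deg m$. We use two finite index sets. The first is

$$
I=\{l\in L: 0<\deg l\le D\}.
$$

The second, $J$, is the disjoint union of the following sets of cosets in $L$:

- the one-element set $L/L$, whose element we call $o$;
- the set $L/\mathbb Z\vec y\cong\mathbb Z/(p-1)$, included only if $\beta=1$;
- the set $L/\mathbb Z\vec x\cong\mathbb Z/(q-1)$, included only if $\alpha=1$.

Thus "$l\in\nu$" makes sense for $l\in L$ and $\nu\in J$, and $l\in o$ always holds.

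**Definition.** A family of objects $E_l$ $(l\in I)$, $P_\nu$ $(\nu\in J)$ in a pretriangulated $A_\infty$-category is *standard* if the following hold in cohomology.

**(C1)** The total space $\operatorname{Hom}^*(A,B)$ is one-dimensional when $(A,B)$ is $(E_l,E_m)$ with $l\preceq m$, or $(E_l,P_\nu)$ with $l\in\nu$, or $(P_\nu,P_\nu)$. It is zero for all other ordered pairs in the family.

**(C2)** If $l\prec m$ and $l,m\in\nu$, then the composite of non-zero morphisms $E_l\to E_m\to P_\nu$ is non-zero.

No condition is imposed on the degrees of these morphisms.

**Lemma 1.** *Any two pretriangulated $A_\infty$-categories generated by standard families are quasi-equivalent, and each has a tilting object.*

*Proof.* Shift each $E_l$ so that $\operatorname{Hom}^*(E_l,P_o)$ lies in degree $0$, and choose a generator $b_{o,l}$ of this space. By (C2), for $l\preceq m$ there is a unique $a_{m,l}\colon E_l\to E_m$ with

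$$
b_{o,m}\,a_{m,l}=b_{o,l}.
$$

It has degree $0$. Associativity and uniqueness give $a_{n,m}a_{m,l}=a_{n,l}$.

For $\nu\neq o$, the set $I\cap\nu$ is totally ordered by $\preceq$. If it is non-empty, let $n$ be its greatest element. Shift $P_\nu$ so that $\operatorname{Hom}^*(E_n,P_\nu)$ lies in degree $0$, and choose a generator $b_{\nu,n}$. For $l\in I\cap\nu$ put $b_{\nu,l}=b_{\nu,n}a_{n,l}$. By (C2) these are generators. They satisfy $b_{\nu,m}a_{m,l}=b_{\nu,l}$ whenever $l\preceq m$ lie in $\nu$.

All other composites involve an identity or land in a zero space. So the cohomology category of the shifted family is a category $\mathcal C$ concentrated in degree $0$ and depending only on $p,q,\alpha,\beta$.

In a minimal model, the operation $\mu^k$ has degree $2-k$, so it vanishes for $k\ne2$. The full $A_\infty$-subcategory on the family is therefore quasi-isomorphic to $\mathcal C$. Since the family generates, the ambient category is quasi-equivalent to the category $\operatorname{Tw}\mathcal C$ of twisted complexes [S1, §3]. The sum of the shifted objects generates and has endomorphisms only in degree $0$, so it is tilting. ∎

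It remains to find a standard generating family on each side.

## 3. Matrix factorisations

Let $S=\mathbb C[x,y]$ and $R=S/(w)$. Modules are $L$-graded, with $M(l)_n=M_{l+n}$, and Hom and Ext refer to degree-preserving maps. Write $\mathbb C=R/(x,y)$ and $M_{\ge0}=\bigoplus_{\deg n\ge0}M_n$.

We use the standard theory of Eisenbud, Buchweitz and Orlov [E, B, O]; see [PV] for the equivariant setting.

- The homotopy category of $\mathrm{mf}(\mathbb C^2,\Gamma_w,w)$ is equivalent to $\mathrm{Sg}=D^b(\operatorname{gr}R)/\operatorname{Perf}$, and $[2]\cong(\vec c)$ on this category.
- Let $M,N$ be maximal Cohen–Macaulay. For $i>0$, the space $\operatorname{Hom}_{\mathrm{Sg}}(M,N[i])$ is $\operatorname{Ext}^i(M,N)$. For $i\le0$, it is $\operatorname{Hom}(M,\operatorname{Syz}^{-i}N)$ modulo maps factoring through a free module.

### 3.1 The objects

The Koszul resolutions give $\mathbf R\mathcal Hom_S(R,S)=R(\vec c)[-1]$ and $\mathbf R\mathcal Hom_S(\mathbb C,S)=\mathbb C(\vec x+\vec y)[-2]$. By adjunction, $\mathbf R\mathcal Hom_R(\mathbb C,R)=\mathbb C(-\omega)[-1]$. Hence

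$$
\operatorname{Ext}^i(\mathbb C(n),R(m))=0\quad\text{unless } i=1\text{ and } m=n+\omega. \tag{1}
$$

Write $w=x^\beta y^\alpha\varphi$ with $\varphi=x^{p-\beta}+y^{q-\alpha}$, and put $\tau=x^{p-\beta}-y^{q-\alpha}$. Any two of $x,y,\varphi,\tau$ vanish simultaneously only at the origin. So $\tau$ is a homogeneous non-zero-divisor of $R$, and $R/(\tau)$ is finite-dimensional. By the Chinese remainder theorem, $K=R[\tau^{-1}]$ is the product of the rings

$$
\mathbb C[x^{\pm1},y^{\pm1}]/(\varphi),\qquad \mathbb C[y^{\pm1}]\ \ (\text{if }\beta=1),\qquad \mathbb C[x^{\pm1}]\ \ (\text{if }\alpha=1).
$$

These are one-dimensional in each degree belonging to $L$, $\mathbb Z\vec y$, $\mathbb Z\vec x$ respectively, and zero in other degrees. In each of them the non-zero homogeneous elements are invertible.

It follows that graded $K$-modules are semisimple, with simple modules $F_\nu$ indexed by $\nu\in J$. Here $F_\nu$ is the corresponding factor of $K$, shifted by any element of $\nu$. We have

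$$
\operatorname{End}(F_\nu)=\mathbb C,\qquad K(l)=\bigoplus_{\nu\ni l}F_\nu.
$$

Since $\tau$ kills $\mathbb C$ and is invertible on $K$, we have $\operatorname{Ext}^*(\mathbb C(n),K)=0$. So (1) shows that the socle of $K/R$ lies in degree $\omega$. Every non-zero homogeneous element of $K/R$ generates a finite-dimensional module, and hence has a non-zero homogeneous multiple in the socle. Therefore $R_n=K_n$ whenever $\deg n>D$.

For all $l\in L$ and $\nu\in J$, define

$$
E_l=R(l)_{\ge0},\qquad Q_l=R(l)/E_l,\qquad P_\nu=(F_\nu)_{\ge0}.
$$

Outside $I$ we then have

$$
E_l=R(l)\ \text{ if }\deg l\le0,\qquad E_l=\bigoplus_{\nu\ni l}P_\nu\ \text{ if }\deg l>D. \tag{2}
$$

In particular, every $P_\nu$ is a summand of some $E_l$ with $\deg l>D$. The $E_l$ and $P_\nu$ are submodules of finitely generated free modules. They are thus maximal Cohen–Macaulay, since $R$ is Cohen–Macaulay of dimension one.

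### 3.2 Morphisms and generation

**Proposition 2.** *The objects $E_l$ $(l\in I)$ and $P_\nu$ $(\nu\in J)$ form a standard family generating $\mathrm{Sg}$.*

*Proof.* **Ext groups.** The composition factors of $Q_l$ are of the form $\mathbb C(n)$ with $\deg n>0$. Apply $\operatorname{Ext}^*(-,R(m))$ to $0\to E_l\to R(l)\to Q_l\to0$. By (1),

$$
\operatorname{Ext}^{>0}(E_l,R(m))=0\ \text{ for all } m,\qquad \operatorname{Hom}(E_l,R(m))=R_{m-l}\ \text{ if }\deg m\le D. \tag{3}
$$

A finitely generated module $N=N_{\ge0}$ has a resolution by sums of modules $R(n)$ with $\deg n\le0$. These have no non-zero maps to $Q_m$. Hence $\operatorname{Ext}^*(E_l,Q_m)=0$, and so

$$
\operatorname{Ext}^*(E_l,E_m)=\operatorname{Ext}^*(E_l,R(m)). \tag{4}
$$

Let $M,N$ belong to our family. Each is a summand of some $E_l$ with $\deg l>0$. By (3) and (4), $\operatorname{Ext}^{>0}(M,N)=0$. By (3), $M$ has no non-zero map to any term of the above resolution of $N$. So it has no non-zero map to a positive syzygy of $N$. Also, no non-zero map $M\to N$ factors through a free module, since such a map would lift to the first term of the resolution. We conclude that

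$$
\operatorname{Hom}^*_{\mathrm{Sg}}(M,N)=\operatorname{Hom}(M,N),\quad\text{concentrated in degree }0.
$$

**Condition (C1).** For $l,m\in I$, we have $\operatorname{Hom}(E_l,E_m)=R_{m-l}=S_{m-l}$, because $\deg(m-l)<D<\deg\vec c$. If two distinct monomials have the same $L$-degree, one of them is divisible by $x^{p-\beta}$, and

$$
\deg\big((p-\beta)\vec x\big)=\deg(\vec c-\beta\vec x-\alpha\vec y)\ge D.
$$

So $S_{m-l}$ is one-dimensional if $l\preceq m$, and zero otherwise.

Taking $\deg l>D$ in (2)–(4) gives $\operatorname{Hom}(P_\nu,E_m)=0$ for $m\in I$. Finally, for $N=N_{\ge0}$ we have

$$
\operatorname{Hom}(N,P_\nu)=\operatorname{Hom}(N,F_\nu)=\operatorname{Hom}_K(N[\tau^{-1}],F_\nu).
$$

Since $E_l[\tau^{-1}]=K(l)$ and $P_\nu[\tau^{-1}]=F_\nu$, the rest of (C1) follows.

**Condition (C2).** The morphism $E_l\to E_m$ is multiplication by the unique monomial of degree $m-l$. If $l,m\in\nu$, this monomial acts invertibly on $F_\nu$. Indeed, for $\nu=o$ every monomial does. If $\nu$ is a coset of $\mathbb Z\vec y$ or $\mathbb Z\vec x$, the monomial is a power of $y$ or $x$ respectively. This proves (C2).

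**Generation.** Let $\mathcal T\subset\mathrm{Sg}$ be the triangulated subcategory generated by the family. By (2) it contains $Q_l\cong E_l[1]$ for every $l\in L$. For $\deg l>0$, the composition factors of $Q_l$ are one copy of $\mathbb C(l)$ and various $\mathbb C(n)$ with $0<\deg n<\deg l$. By induction, $\mathbb C(l)\in\mathcal T$ whenever $\deg l>0$.

Let $M$ be any finitely generated module. It is finitely generated over $\mathbb C[\tau]$, so $M\to M[\tau^{-1}]$ is bijective in all sufficiently large degrees. After replacing $M$ by $M(k\vec c)\cong M[2k]$ with $k\gg0$, we may assume that $M_{\ge0}=M[\tau^{-1}]_{\ge0}$. This is a finite sum of modules $P_\nu$. The quotient $M/M_{\ge0}$ has a finite filtration with factors $\mathbb C(l)$, $\deg l>0$. Hence $M\in\mathcal T$, and $\mathcal T=\mathrm{Sg}$. ∎

## 4. Vanishing cycles

### 4.1 Background

We recall the definition of $\mathcal F(\check w)$ from [S1, S2]. Morsify $\check w$ in a Milnor ball. Join a regular base value to the critical values by embedded paths meeting only at the base value, and order the paths clockwise by initial direction. The vanishing cycles $C_1,\dots,C_\mu$ are exact, gradable simple closed curves in the Milnor fibre $\Sigma$. They are isotopic to the topological vanishing cycles, and they form a basis of $H_1(\Sigma;\mathbb Z)$ [AGV].

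The category $\mathcal F(\check w)$ consists of twisted complexes over the directed $A_\infty$-category on these curves. Thus the $C_i$ generate it, and $\operatorname{Hom}^*(C_i,C_j)$ is $HF^*(C_i,C_j)$ for $i<j$, is $\mathbb C$ for $i=j$, and is $0$ for $i>j$. Up to quasi-equivalence, it is independent of the choices.

We allow several Morse critical points to share a critical value, and use the same path for all of them. A further small perturbation separates these values and splits the path into adjacent paths, in some order. It does not change the isotopy classes of the cycles.

We use two standard facts [S1, especially §13b].

- Floer cohomology and its product are invariant under isotopies through exact curves.
- For exact curves in general position, the Floer complex has the intersection points as a basis. The product $HF^*(B,C)\otimes HF^*(A,B)\to HF^*(A,C)$ counts, with signs, immersed triangles with convex corners whose sides lie on $A,B,C$ in anticlockwise order.

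The next lemma lets us ignore exactness.

**Lemma 3.** *Let $A_1,A_2$, and in (b) also $A_3$, be distinct cycles of the basis. Let $A_i'$ be simple closed curves in general position, with $A_i'$ smoothly isotopic to $A_i$.*

*(a) If $A_1'$ and $A_2'$ meet in $k\le1$ points, then $\dim HF^*(A_1,A_2)=k$.*

*(b) Suppose that any two of $A_1',A_2',A_3'$ meet exactly once, and that they bound, in anticlockwise order, an embedded triangle $\Delta$ with convex corners. Then the product $HF^*(A_2,A_3)\otimes HF^*(A_1,A_2)\to HF^*(A_1,A_3)$ is non-zero.*

*Proof.* Work in the completion of $\Sigma$, with Liouville form $\lambda$. The classes $[A_i]$ are linearly independent, so there are closed one-forms $\eta_j$ with $\int_{A_i}\eta_j=\delta_{ij}$. Choose them to be constant multiples of the angle form on each cylindrical end, so that the flows below are complete.

Let $A_i^\sigma$, $0\le\sigma\le1$, be isotopies from $A_i$ to $A_i'$. Let $\psi_\sigma$ be the time-one flow of the vector field $Z_\sigma$ defined by

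$$
\iota_{Z_\sigma}d\lambda=-\sum_j\Big(\int_{A_j^\sigma}\lambda\Big)\eta_j.
$$

Then $\psi_0=\mathrm{id}$, and every curve $\psi_\sigma(A_i^\sigma)$ is exact by Cartan's formula. The diffeomorphism $\psi_1$ preserves the hypotheses. So we may assume that the $A_i'$ are isotopic to the $A_i$ through exact curves. Part (a) follows.

For (b), any contributing triangle $\Delta'$ has the same corners as $\Delta$. So $\partial\Delta'-\partial\Delta$ is an integer combination of the three closed curves. It is null-homologous, and hence zero. Since $H_2(\Sigma)=0$, the two triangles have the same multiplicity on every complementary region. Thus $\Delta'$ covers $\Delta$ once and covers nothing else. The count is therefore $\pm1$. ∎

The rest of this section proves the following.

**Proposition 4.** *$\mathcal F(\check w)$ is generated by a standard family.*

If $D=0$, then $I=\emptyset$, $J=\{o\}$, and $\check w=u^2+v^2$ has a single vanishing cycle, so the statement holds. Assume from now on that $D>0$. Put

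$$
h(l)=\frac{\deg l}{D},\qquad \mathbf e(s)=e^{-2\pi i s}.
$$

Thus $I=\{l:0<h(l)\le1\}$.

### 4.2 The grading group acts on the mirror

Put

$$
X=u^{p-1}v^{\beta-1},\qquad Y=u^{\alpha-1}v^{q-1},\qquad f=uv-\check w=uv(1-X-Y).
$$

The homomorphism $(X,Y)\colon(\mathbb C^*)^2\to(\mathbb C^*)^2$ is a finite covering. Let $G$ be its kernel. Its exponent matrix and the inverse matrix are

$$
T=\begin{pmatrix}p-1&\beta-1\\ \alpha-1&q-1\end{pmatrix},\qquad T^{-1}=\frac1D\begin{pmatrix}q-1&1-\beta\\ 1-\alpha&p-1\end{pmatrix}.
$$

Call $(s,t)\in\mathbb Q^2$ a *lift* of $l\in L$ if $T\binom st=\binom ab$ is integral and $l=a\vec x+b\vec y$. Then $s+t=h(l)$. The vector $T\binom{1}{-1}$ is the defining relation of $L$, so lifts are unique up to $\mathbb Z(1,-1)$. Moreover, $(1,0)$ is a lift of $\omega$. Consequently

$$
l\mapsto g_l=(\mathbf e(s),\mathbf e(t))
$$

induces an isomorphism $L/\mathbb Z\omega\cong G$, and restricts to a bijection $I\to G$. For the diagonal action on $\mathbb C^2$ we have $f\circ g_l=\mathbf e(h(l))f$.

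**Lemma 5.** *Let $n\in L$ satisfy $0\le h(n)<1$. Then $n\succeq0$ if and only if $n$ has a lift with $s,t\ge0$.*

*Proof.* The entries of $T^{-1}$ are non-negative, which gives one implication. Conversely, if $s,t\ge0$, then the integers $a,b$ satisfy $a\ge-t>-1$ and $b\ge-s>-1$. ∎

### 4.3 Critical points and paths

The polynomial $\check w$ has weight $1$ for the weights $(k_1,k_2)=(q-\beta,\,p-\alpha)/(pq-\alpha\beta)$, and $1-k_1-k_2=D/(pq-\alpha\beta)>0$. For $\varepsilon>0$,

$$
-\varepsilon f(\varepsilon^{-k_1}u,\varepsilon^{-k_2}v)=\check w-\varepsilon^{1-k_1-k_2}uv.
$$

So, up to rescaling the source and target, $f$ is an arbitrarily small deformation of $\check w$. By Lemma 3 only the oriented topology matters. We may therefore work with $f$, on a rescaled Milnor ball that is as large as we like. Write $\Sigma_\xi$ for the fibre over $\xi$ in this ball.

**Critical points on the axes.** On $v=0$, the critical points are the origin and, if $\beta=1$, the points with $u^{p-1}=1$. Similarly, on $u=0$ they are the origin and, if $\alpha=1$, the points with $v^{q-1}=1$. All have critical value $0$. They are Morse, as the coordinates in §4.4 will show. We call them the *nodes*.

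Label the origin by $o\in J$. If $\beta=1$, the first coordinate of $g_{a\vec x+b\vec y}$ is $\mathbf e(a/(p-1))$, so we may label the node $g_l(1,0)$ by the coset $l+\mathbb Z\vec y$. If $\alpha=1$, label $g_l(0,1)$ by $l+\mathbb Z\vec x$. This identifies the set of nodes with $J$.

**Critical points in the torus.** In the local coordinates $X,Y$, the critical point equations form the non-degenerate linear system

$$
pX+\alpha Y=1,\qquad \beta X+qY=1.
$$

Its solution $(X,Y)=(q-\alpha,\,p-\beta)/(pq-\alpha\beta)$ satisfies $X,Y>0$ and $X+Y<1$. So these critical points are Morse and form one free $G$-orbit. Exactly one of them, say $\pi$, lies in

$$
\Omega=\{(u,v)\in\mathbb R_{>0}^2: X+Y<1\}.
$$

Put $\kappa=f(\pi)>0$. The critical points in the torus are then the $g_l\pi$ for $l\in I$, with values $\kappa\,\mathbf e(h(l))$.

**The real oval.** The formulas $u^D=X^{q-1}Y^{1-\beta}$ and $v^D=X^{1-\alpha}Y^{p-1}$ identify $\Omega$ with an open triangle in the $(X,Y)$-plane. They show that $\Omega$ is bounded, and that its boundary consists of:

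- the closure of the arc $\{X+Y=1\}\subset\mathbb R_{>0}^2$;
- the segment $[0,1]\times\{0\}$, if $\beta=1$;
- the segment $\{0\}\times[0,1]$, if $\alpha=1$.

In particular, the node $\nu$ lies on $g_l\partial\Omega$ exactly when $l\in\nu$.

The function $f$ vanishes on $\partial\Omega$, so $\Omega$ is a connected component of the real locus $\{f>0\}$. Its only critical point $\pi$ is a non-degenerate maximum. Hence, for $0<\delta<\kappa$, the level set $O_\delta=\Omega\cap f^{-1}(\delta)$ is a circle. It is the vanishing cycle of $\pi$ along $[\delta,\kappa]$.

**The paths.** Take a small $\delta>0$ as base value, and put $\Sigma=\Sigma_\delta$. Join $\delta$ to $0$ by the straight segment. Join it to $\kappa\,\mathbf e(h(l))$ by the spiral

$$
\gamma_l(\sigma)=\delta^{1-\sigma}\kappa^\sigma\,\mathbf e(\sigma h(l)),\qquad 0\le\sigma\le1.
$$

For $l,m\in I$ we have $|h(l)-h(m)|<1$. So two spirals either coincide or meet only at $\delta$, and we obtain one path for each critical value. In clockwise order, the spirals come first, by increasing $h(l)$, followed by the segment to $0$.

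Let $E_l$ be the vanishing cycle of $g_l\pi$, and $P_\nu$ that of the node $\nu$. We shall show that this generating family is standard.

### 4.4 The cycles

**Lemma 6.** *Near each node $\nu$ there are holomorphic coordinates $(z,z')$ with $f=zz'$ such that, for every $l\in\nu$, the set $g_l\Omega$ is locally*

$$
\{z\in\mathbf e(s_\nu)\mathbb R_{>0},\ \ z'\in\mathbf e(t_\nu)\mathbb R_{>0}\}.
$$

*Here $(s_o,t_o)$ is any lift of $l$, and $(s_\nu,t_\nu)=(h(l),0)$ for $\nu\ne o$. In both cases $s_\nu+t_\nu=h(l)$.*

*Proof.* For $\nu\ne o$, take $z=uv$ and $z'=1-X-Y$. These are holomorphic at $\nu$ and have independent differentials there. At $(1,0)$ or $(0,1)$, the set $\Omega$ is given by $z,z'>0$. The map $g_l$ multiplies $z$ by $\mathbf e(h(l))$ and preserves $z'$.

At the origin, the quadratic part of $f$ is $uv$, $uv-u^2$ or $uv-v^2$, since $D>0$. By symmetry, assume it is one of the first two. Exactly one branch of $f=0$ is tangent to the $v$-axis. It is a graph $u=\chi(v)$ with $\chi=O(v^2)$. By uniqueness, it is invariant under $G$ and under complex conjugation.

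Put $z=u-\chi(v)$ and $z'=f/z$. These are coordinates with real Taylor coefficients, and $g_l$ multiplies them by $\mathbf e(s_o)$ and $\mathbf e(t_o)$. Locally the real locus $\{f>0\}$ has two components, $\{z,z'>0\}$ and $\{z,z'<0\}$. For small $\varepsilon>0$, the first contains $(\varepsilon,2\varepsilon)\in\Omega$ and the second contains $(-\varepsilon,-2\varepsilon)\notin\Omega$. So $\Omega$ is locally the first. ∎

Choose disjoint bidiscs $B_\nu=\{|z|,|z'|\le r\}$, so small that $g_l\overline\Omega$ meets $B_\nu$ only if $l\in\nu$. Take $\delta\ll r^2$.

Let $\Sigma_\xi^\circ$ be $\Sigma_\xi$ with the interiors of the bidiscs removed. By Ehresmann's theorem, these surfaces form a trivial bundle over the disc $|\xi|\le\delta$. Choose a trivialisation that preserves $z$ on the boundary circles $|z|=r$, and preserves $z'$ on the circles $|z'|=r$. Use it to identify every $\Sigma_\xi^\circ$ with $\Sigma_0^\circ$.

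For $|\xi|=\delta$, the *neck* $\Sigma_\xi\cap B_\nu$ is a cylinder. Give it coordinates $(\vartheta,\rho)\in\mathbb R/\mathbb Z\times[0,1]$, where $z=|z|\,\mathbf e(\vartheta)$ and $\rho$ is an increasing affine function of $\log|z|$. These coordinates are positively oriented, since $i\log z=2\pi\vartheta+i\log|z|$. We picture $\vartheta$ as pointing right and $\rho$ as pointing up.

Write $N_\nu$ for the neck in $\Sigma$. The cycle $P_\nu$ is isotopic to any horizontal circle $W_\nu$ in the interior of $N_\nu$.

**Lemma 7.** *The cycle $E_l$ is isotopic to the piecewise smooth curve $V_l\subset\Sigma$ consisting of:*

- *the arcs $g_l\partial\Omega\cap\Sigma_0^\circ$;*
- *in each neck $N_\nu$ with $l\in\nu$, the straight segment $\vartheta=-t_\nu+h(l)\rho$.*

*Proof.* The path $\gamma_l$ is homotopic, away from the critical values, to the circular arc $\delta\,\mathbf e(\sigma)$, $0\le\sigma\le h(l)$, followed by a radial segment. By symmetry, the vanishing cycle of $g_l\pi$ along the radial segment is $g_lO_\delta$.

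By Lemma 6, $g_lO_\delta$ crosses each neck with $l\in\nu$ in the vertical segment $\vartheta=s_\nu$. Outside the necks it is isotopic to $g_l\partial\Omega\cap\Sigma_0^\circ$, through the arcs of $g_lO_{\delta'}$ as $\delta'$ decreases to $0$. The endpoints of these arcs, $z=r\,\mathbf e(s_\nu)$ and $z'=r\,\mathbf e(t_\nu)$, stay fixed in our trivialisation.

Now let $\sigma$ decrease from $h(l)$ to $0$, keeping the arcs outside the necks fixed. In the fibre $zz'=\delta\,\mathbf e(\sigma)$, their endpoints have neck coordinates $(s_\nu,1)$ and $(\sigma-t_\nu,0)$. Join these by the segment

$$
\vartheta=(1-\rho)(\sigma-t_\nu)+\rho s_\nu.
$$

This gives a continuous family of simple closed curves over the circular arc. At $\sigma=h(l)$ the curve is isotopic to $g_lO_\delta$, and at $\sigma=0$ it is $V_l$. ∎

### 4.5 Intersections and products

**Lemma 8.** *Let $l,m\in I$ be distinct, with $h(l)\le h(m)$.*

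*(a) If $l\not\prec m$, then $V_l$ and $V_m$ are disjoint.*

*(b) If $l\prec m$ and $l,m\in\nu$, then after an arbitrarily small isotopy of $V_m$ that keeps its neck segments straight, the two curves meet exactly once, transversally, in the interior of $N_\nu$.*

*Proof.* Let $(s,t)$ be a lift of $m-l$, and put $\theta=s+t=h(m)-h(l)\in[0,1)$.

In $N_o$, the difference of the $\vartheta$-coordinates of the two curves runs linearly from $-t$ to $s$. So they meet there exactly when $[-t,s]$ contains an integer $k$. This says that $m-l$ has a lift $(s-k,t+k)$ with non-negative entries. By Lemma 5, it happens exactly when $l\prec m$. In that case $0<\theta<1$, and there is just one common point in $N_o$.

In $\Sigma_0^\circ$, the arcs lying in the torus are disjoint, because they lie in different cosets $g_l\mathbb R_{>0}^2$ and $g_m\mathbb R_{>0}^2$. The remaining arcs are radial segments in the axes, which we call *spokes*. There is one spoke from $N_o$ to each other neck $N_{\nu'}$, and distinct spokes are disjoint.

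The two curves both enter $N_{\nu'}$, for $\nu'\neq o$, exactly when they share its spoke. The end of that spoke on $\partial N_o$ is then their unique common point in $N_o$. Hence $l\prec m$, and no other spoke is shared. In $N_{\nu'}$ the curves are $\vartheta=h(l)\rho$ and $\vartheta=h(m)\rho$, which meet only at the end of the spoke.

This proves (a). It also proves (b) when no spoke is shared. In that case $\nu=o$, and the common point is interior to $N_o$ because the curves are disjoint in $\Sigma_0^\circ$.

Suppose finally that the spoke to $N_{\nu'}$ is shared. Then it is the whole of $V_l\cap V_m$, and $\nu\in\{o,\nu'\}$. Travel along $V_l$ through $N_o$, along the spoke, and through $N_{\nu'}$. In each neck, measure the displacement of $V_m$ to the traveller's right. This is the difference of $\vartheta$-coordinates when travelling up, and its negative when travelling down. Either way it increases by $\theta$ across the neck. So it runs from $-\theta$ to $0$ in $N_o$, and from $0$ to $\theta$ in $N_{\nu'}$.

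Push $V_m$ off the spoke to a nearby parallel arc, moving the ends of the two adjoining segments with it. The displacement now runs from $-\theta$ to $\varepsilon$ in $N_o$, and from $\varepsilon$ to $\theta$ in $N_{\nu'}$. Here $\varepsilon\neq0$ is small and has whichever sign we choose. There is exactly one crossing. It lies in $N_o$ if $\varepsilon>0$, and in $N_{\nu'}$ if $\varepsilon<0$. ∎

*Proof of Proposition 4.* We apply Lemma 3 to the curves above, rounding their corners away from the crossings.

The circles $W_\nu$ are pairwise disjoint. The curve $V_l$ meets $W_\nu$ once if $l\in\nu$, and not at all otherwise. Lemma 8, with $\nu=o$, gives the intersections among the $V_l$. In the ordering of the basis, $E_l$ precedes $E_m$ whenever $l\prec m$, and all the $E_l$ precede all the $P_\nu$. So Lemma 3(a) and directedness give (C1).

For (C2), let $l\prec m$ lie in $\nu$. Use Lemma 8(b) to place the unique crossing of $V_l$ and $V_m$ in $N_\nu$. Place $W_\nu$ just below this crossing. The three curves then cut out a small Euclidean triangle with its base on $W_\nu$. Since $d\vartheta/d\rho$ is larger on $V_m$ than on $V_l$, its right side lies on $V_l$ and its left side on $V_m$. The anticlockwise order of its sides is thus $V_l,V_m,W_\nu$. Lemma 3(b) gives (C2). ∎

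*Proof of the Theorem.* By Propositions 2 and 4, both categories are generated by standard families. Apply Lemma 1. ∎
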